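\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}(d,\mathbb{R})}
\newcommand{\Orth}{\mathrm{O}(d)}
\newcommand{\GIC}{\mathcal{G}_{\mathrm{IC}}}
\newcommand{\one}{\mathcal{G}_{\mathrm{OPS}}}
\newcommand{\wedgek}{\mathord{\wedge}^k}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[One-point spectrum is $L^p$-generic: a short proof]
{A short proof that one-point Lyapunov spectrum is $L^p$-generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arbieto and Bochi that sums of top
Lyapunov exponents are upper semicontinuous in the $L^p$ topologies and that,
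for $p<\infty$, a generic cocycle has a single exponent.
The density theorem of Arnold and Cong, which the original proof quotes,
is proved as well.
Semicontinuity comes from dominated convergence, and density from
the singular value decomposition of a first-return cocycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic automorphism of a non-atomic probability space
$(X,\cF,\mu)$, and let $A:X\to\GL$ be a log-integrable map.
By the theorems of Furstenberg and Kesten~\cite{FurKes} and
Oseledets~\cite{Ose}, the growth of the products
$$
A^n(x)=A(T^{n-1}x)\cdots A(Tx)A(x)
$$
is described by $d$ numbers $\lambda_1(A)\ge\dots\ge\lambda_d(A)$,
the Lyapunov exponents of the cocycle~$A$.
Whether these are distinct for a typical $A$ depends on the topology.

\smallskip

In the uniform topology, cocycles with distinct exponents are dense,
by work of Knill~\cite{Kni} and of Arnold and Cong~\cite{ArCon2}.
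A generic cocycle either has equal exponents or has a dominated splitting,
as shown by Bochi~\cite{Boc} and by Bochi and Viana~\cite{BocVi}.
In the $L^p$ topologies with $p<\infty$, domination is no obstruction.
Arnold and Cong~\cite[theorem~4.5]{ArCon} proved that the cocycles with
\emph{one-point spectrum}, that is, with all exponents equal, are dense.
Arbieto and Bochi~\cite{ArBo} then proved that
$\lambda_1+\dots+\lambda_k$ is upper semicontinuous, and deduced that these
cocycles form a residual set.

The semicontinuity proof in~\cite{ArBo} uses a uniform integrability lemma,
a division of $X$ into good and bad orbit segments, a telescoping estimate,
and a separate argument for negative exponents.
Amaro, Bessa and Vilarinho~\cite{AmBeVi} follow this scheme for a class of flows.
Bessa and Vilarinho~\cite{BesVil} quote the semicontinuity and replace the density
theorem by an adaptation of the method of~\cite{BocVi}, in which
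Oseledets directions are interchanged in the middle of long orbit segments.
Their result also covers other groups and non-ergodic maps,
which we do not consider.

\smallskip

The purpose of this note is to prove semicontinuity and density from scratch,
each in a few lines.
For the first, we observe that the finite-time quantities
$\int\log\|\wedgek A^n\|\,d\mu$ are \emph{continuous} in $A$,
by dominated convergence.
For the second, we take a small set $E$ and write the product of the matrices
up to the first return to $E$ as $UDV$, with $U$, $V$ orthogonal and $D$ diagonal.
One orthogonal correction at each visit to $E$ cancels the factors $U$ and $V$.
The entries of $D$ may be listed in any order, and we choose the order
so that their logarithms all have the same integral.
The exponents are then exactly equal, by Birkhoff's theorem.
We need no Oseledets splitting, no Rokhlin lemma, no iteration of perturbations
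and no Baire argument.

\smallskip

Several ingredients are borrowed.
Formula~\eqref{e.inf} below is also the starting point of~\cite{ArBo}, and
dominating a fast convergent sequence by a series is the device of the
Riesz--Fischer theorem.
Changing exponents by rotations goes back to Millionshchikov and Ma\~n\'e.
Perturbations supported on a small set, and the returns to that set,
are used in~\cite{Kni,ArCon}.
Diagonalizable cocycles also appear in~\cite{ArCon};
we have not compared our density proof in detail with the one given there,
and claim no priority for the reduction to a diagonal cocycle.
Lemma~\ref{l.balance} is a simple case of A.~A.~Lyapunov's convexity
theorem~\cite{Lya}, which we prove directly by transfers in the manner
of~\cite[\S2.19]{HLP}.

\section{Statement of the results} \label{s.2}

From now on $T$ is an invertible, bimeasurable, measure preserving map of an
arbitrary probability space $(X,\cF,\mu)$, and $d\ge2$.
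We use the Euclidean operator norm; other norms give the same topologies below.
The singular values of $M\in\GL$ are written $s_1(M)\ge\dots\ge s_d(M)$,
so that $\|\wedgek M\|=s_1(M)\cdots s_k(M)$.
Put
$$
\ell(M)=\log\max\left\{\|M\|,\|M^{-1}\|\right\}=\max_i|\log s_i(M)| .
$$
Let $\GIC$ be the space of measurable maps $A:X\to\GL$, modulo null sets,
such that $\ell(A)\in L^1(\mu)$.
This is the usual condition $\log^+\|A^{\pm1}\|\in L^1(\mu)$.
For $1\le p\le\infty$, the $L^p$ topology on $\GIC$ is given by the metric
of~\cite{ArCon},
$$
\rho_p=\frac{\tau_p}{1+\tau_p}\,,
\qquad
\tau_p(A,B)=\|A-B\|_p+\|A^{-1}-B^{-1}\|_p ,
$$
where $\|\mathord{\cdot}\|_p$ is the $L^p(\mu)$ norm of the pointwise operator
norm, and $\rho_p=1$ if $\tau_p=\infty$.

\smallskip

We take for granted the existence theorem for Lyapunov exponents, in the following
form (see~\cite[chapter~3]{Ar}).
For $A\in\GIC$ the limits
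\begin{equation}\label{e.lim}
\lambda_i(A,x)=\lim_{n\to\infty}\frac1n\log s_i(A^n(x))
\end{equation}
exist almost everywhere and are integrable and $T$-invariant, and
for $1\le k\le d$,
\begin{equation}\label{e.inf}
\Lambda_k(A):=\int\sum_{i=1}^k\lambda_i(A,x)\,d\mu(x)
=\inf_{n\ge1}\frac1n\int\log\|\wedgek A^n\|\,d\mu .
\end{equation}
If $T$ is ergodic, the exponents are constants $\lambda_i(A)$, and we write
$\one$ for the set of $A\in\GIC$ with $\lambda_1(A)=\lambda_d(A)$.

\smallskip

These are the three theorems of~\cite{ArBo}.

\begin{theorem}\label{t.generic}
If $T$ is ergodic, $\mu$ is non-atomic and $1\le p<\infty$, then
$\one$ is a dense $G_\delta$ subset of $(\GIC,\rho_p)$.
\end{theorem}

\begin{theorem}\label{t.semicont}
For any $T$ and $\mu$ and any $1\le p\le\infty$, the functions
$\Lambda_1,\dots,\Lambda_d$ are upper semicontinuous on $(\GIC,\rho_p)$,
and $\Lambda_d$ is continuous.
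\end{theorem}

\begin{theorem}\label{t.ptcont}
Under the hypotheses of theorem~\ref{t.generic}, for each $1\le k<d$
the set of continuity points of $\Lambda_k$ is exactly $\one$.
\end{theorem}

\begin{rem}
The absence of atoms is left implicit in~\cite{ArBo}, but it is necessary in
theorems~\ref{t.generic} and~\ref{t.ptcont}.
An ergodic system with an atom is a single cycle of atoms, of length $q$ say.
The exponents are then $1/q$ times the logarithms of the moduli of the eigenvalues
of $A^q$.
So they are continuous everywhere, and $\one$ is a proper closed subset.
\end{rem}

Density will come from the following statement.

\begin{proposition}\label{p.rotate}
Suppose $T$ is ergodic and $\mu$ is non-atomic.
Given $A\in\GIC$ and a set $E$ of positive measure, there is a measurable map
$R:X\to\Orth$, equal to the identity outside $E$, such that
the cocycle $B(x)=A(x)R(x)$ belongs to $\one$.
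\end{proposition}

\section{Proofs} \label{s.3}

The function $\ell\ge0$ satisfies
\begin{align}
\ell(MN)&\le\ell(M)+\ell(N), \label{e.sub}\\
\ell(N)&\le\ell(M)+\|N-M\|+\|N^{-1}-M^{-1}\|. \label{e.lip}
\end{align}
The first inequality is submultiplicativity of the norm.
The second follows from the triangle inequality, since
$\log(a+t)\le\log a+t$ for $a\ge1$ and $t\ge0$.

\begin{proof}[Proof of theorem~\ref{t.semicont}]
Fix $k$ and $n$.
We claim that $\Phi(A)=\int\log\|\wedgek A^n\|\,d\mu$ is continuous on $\GIC$.
It is enough to show that $\Phi(B_j)\to\Phi(A)$ whenever
$\tau_p(B_j,A)\le2^{-j}$, because every sequence converging to $A$ has such a
subsequence.
As $\tau_1\le\tau_p$, the function
$$
h=\sum_{j\ge1}\left(\|B_j-A\|+\|B_j^{-1}-A^{-1}\|\right)
$$
is integrable, and in particular finite almost everywhere.
So $B_j\to A$ almost everywhere.
Since $T$ preserves $\mu$, it follows that
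$\log\|\wedgek B_j^n\|\to\log\|\wedgek A^n\|$ almost everywhere.
By \eqref{e.sub} and~\eqref{e.lip},
$$
\bigl|\log\|\wedgek B_j^n\|\bigr|
\le k\,\ell(B_j^n)
\le k\sum_{i=0}^{n-1}\bigl(\ell(A)+h\bigr)\circ T^i .
$$
The right side is integrable and independent of $j$,
so dominated convergence proves the claim.

By~\eqref{e.inf}, $\Lambda_k$ is an infimum of continuous functions,
hence upper semicontinuous.
For $k=d$ all terms of the infimum equal $\int\log|\det A|\,d\mu$,
so $\Lambda_d$ is continuous.
\end{proof}

\begin{rem}
This argument also avoids lemma~4 of the arXiv version of~\cite{ArBo},
the inequality
$\log^+\|\wedgek N\|\le\log^+\|\wedgek M\|+k\|N-M\|$.
That inequality fails for $k=d=2$, $M=\diag(t,1/t)$, $N=\diag(t,1)$ and $t>e^2$.
\end{rem}

\smallskip

We turn to density.
Recall that a \emph{singular value decomposition} of $M\in\GL$ is a factorization
$M=UDV$ with $U,V\in\Orth$ and $D$ positive diagonal.
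It can be chosen as a Borel function of $M$ (compare~\cite{Azo}).
Indeed, the eigenvalues $s_i(M)^2$ of $M^tM$ and its spectral projections are Borel
functions of $M$.
Gram--Schmidt applied to the columns of these projections gives an orthonormal
eigenbasis; take it as the rows of $V$, and put $U=MV^{-1}D^{-1}$.
The entries of $D$ can be reordered at will, because
\begin{equation}\label{e.perm}
UDV=(UP^{-1})(PDP^{-1})(PV)
\end{equation}
for every permutation matrix $P$.
The next lemma tells us which order to use.

\begin{lemma}\label{l.balance}
Let $\mu$ be non-atomic and let $f_1,\dots,f_d$ be integrable functions on a
measurable set $E$.
One can permute the values $f_1(x),\dots,f_d(x)$, by a permutation depending
measurably on $x$, so that the $d$ resulting functions have the same integral.
\end{lemma}

\begin{proof}
Let $a_i=\int_Ef_i\,d\mu$ and let $m$ be the mean of the $a_i$.
If they are not all equal to $m$, choose $i$, $j$ with $a_i<m<a_j$.
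Since $\mu$ has no atoms, there is an increasing family of sets $Z_t\subset E$,
$0\le t\le1$, with $\mu(Z_t)=t\mu(E)$.
Exchange $f_i$ and $f_j$ on $Z_t$.
The integral of the $i$-th function becomes $a_i+\int_{Z_t}(f_j-f_i)\,d\mu$.
This moves continuously from $a_i$ to $a_j$, so it equals $m$ for some $t$.
With this $t$, the mean is still $m$ and one more integral, at least, is equal to it.
Repeat until all are.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.rotate}]
By Poincar\'e recurrence we may assume, after discarding a null set, that every
point of $E$ returns to $E$ infinitely often in the future and in the past.
Let $r:E\to\{1,2,\dots\}$ be the first return time.
The return map $Sx=T^{r(x)}x$ is a bimeasurable bijection of $E$.
For $x\in E$, take a measurable singular value decomposition
$$
A^{r(x)}(x)=U(x)D(x)V(x),
\qquad
D(x)=\diag\bigl(e^{f_1(x)},\dots,e^{f_d(x)}\bigr).
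$$
The sets $T^j(\{r>j\})$, $j\ge0$, are disjoint, since a point of the $j$-th one
last visited $E$ exactly $j$ steps ago.
So, by~\eqref{e.sub},
$$
\int_E|f_i|\,d\mu
\le\int_E\sum_{j=0}^{r(x)-1}\ell(A(T^jx))\,d\mu(x)
\le\int_X\ell(A)\,d\mu<\infty .
$$
By lemma~\ref{l.balance} and~\eqref{e.perm}, we may therefore choose the
decomposition so that all the $f_i$ have the same integral $m$ over $E$.
Extend them by zero outside $E$.

Define
$$
R(x)=V(x)^{-1}\,U(S^{-1}x)^{-1}\quad\text{for $x\in E$,}
$$
let $R$ be the identity elsewhere, and put $B=AR$.
Then $\ell(B)=\ell(A)$, so $B\in\GIC$.
Between visits to $E$ nothing has been changed, so for $x\in E$,
$$
B^{r(x)}(x)=A^{r(x)}(x)R(x)=U(x)\,D(x)\,U(S^{-1}x)^{-1}.
$$
These products telescope: if $n$ is the time of the $q$-th return of $x$ to $E$, then
$$
B^n(x)=U(S^{q-1}x)\,\bigl[D(S^{q-1}x)\cdots D(Sx)D(x)\bigr]\,U(S^{-1}x)^{-1}.
$$
The outer factors are orthogonal.
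Hence the numbers $\frac1n\log s_i(B^n(x))$ are, in some order, the averages
$$
\frac1n\sum_{j=0}^{n-1}f_i(T^jx),\qquad i=1,\dots,d .
$$
By Birkhoff's theorem, all these averages tend to $m$ for almost every $x\in E$.
Letting $n\to\infty$ along the return times in~\eqref{e.lim}, we get
$\lambda_i(B)=m$ for every~$i$.
\end{proof}

\smallskip

\begin{proof}[Proof of theorems~\ref{t.generic} and~\ref{t.ptcont}]
Given $A\in\GIC$, choose $K$ such that the set where $\|A\|\le K$ and
$\|A^{-1}\|\le K$ has positive measure.
It contains sets $E$ of arbitrarily small positive measure.
The cocycle $B\in\one$ given by proposition~\ref{p.rotate} agrees with $A$
outside $E$, and $\|B^{\pm1}\|=\|A^{\pm1}\|\le K$ on $E$.
Thus
$$
\rho_p(A,B)\le\tau_p(A,B)\le4K\mu(E)^{1/p}.
$$
Since $p<\infty$, this shows that $\one$ is dense.

Now fix $1\le k<d$ and consider
$$
\Gamma(A)=d\,\Lambda_k(A)-k\,\Lambda_d(A)
=\sum_{i\le k<j}\bigl(\lambda_i(A)-\lambda_j(A)\bigr).
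$$
This function is non-negative and its zero set is $\one$.
By theorem~\ref{t.semicont}, it is upper semicontinuous and has the same
continuity points as $\Lambda_k$.
Therefore $\one=\bigcap_{n\ge1}\{\Gamma<1/n\}$ is a $G_\delta$ set, which proves
theorem~\ref{t.generic}.
Being non-negative and upper semicontinuous, $\Gamma$ is continuous at its zeros.
As its zeros are dense, it vanishes wherever it is continuous.
This proves theorem~\ref{t.ptcont}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmBeVi}
D.~Amaro, M.~Bessa and H.~Vilarinho.
Genericity of trivial Lyapunov spectrum for $L^p$-cocycles derived from second
order linear homogeneous differential equations.
arXiv:2301.04905.

\bibitem{ArBo}
A.~Arbieto and J.~Bochi.
$L^p$-generic cocycles have one-point Lyapunov spectrum.
\emph{Stoch. Dyn.} 3 (2003), 73--81; arXiv:math/0210178.

\bibitem{Ar}
L.~Arnold.
\emph{Random Dynamical Systems}.
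Springer, 1998.

\bibitem{ArCon}
L.~Arnold and N.~D.~Cong.
On the simplicity of the Lyapunov spectrum of products of random matrices.
\emph{Ergodic Theory Dynam. Systems} 17 (1997), 1005--1025.

\bibitem{ArCon2}
L.~Arnold and N.~D.~Cong.
Linear cocycles with simple Lyapunov spectrum are dense in $L^\infty$.
\emph{Ergodic Theory Dynam. Systems} 19 (1999), 1389--1404.

\bibitem{Azo}
E.~A.~Azoff.
Borel measurability in linear algebra.
\emph{Proc. Amer. Math. Soc.} 42 (1974), 346--350.

\bibitem{BesVil}
M.~Bessa and H.~Vilarinho.
Fine properties of $L^p$-cocycles which allow abundance of simple and trivial spectrum.
\emph{J. Differential Equations} 256 (2014), 2337--2367.

\bibitem{Boc}
J.~Bochi.
Genericity of zero Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.

\bibitem{BocVi}
J.~Bochi and M.~Viana.
The Lyapunov exponents of generic volume-preserving and symplectic maps.
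\emph{Ann. of Math.} 161 (2005), 1423--1485.

\bibitem{FurKes}
H.~Furstenberg and H.~Kesten.
Products of random matrices.
\emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya.
\emph{Inequalities}, 2nd edition.
Cambridge University Press, 1952.

\bibitem{Kni}
O.~Knill.
Positive Lyapunov exponents for a dense set of bounded measurable
$\mathrm{SL}(2,\R)$-cocycles.
\emph{Ergodic Theory Dynam. Systems} 12 (1992), 319--331.

\bibitem{Lya}
A.~A.~Lyapunov.
Sur les fonctions-vecteurs compl\`etement additives.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 4 (1940), 465--478.

\bibitem{Ose}
V.~I.~Oseledets.
A multiplicative ergodic theorem: Lyapunov characteristic numbers for dynamical systems.
\emph{Trans. Moscow Math. Soc.} 19 (1968), 197--231.

\end{thebibliography}

\end{document}
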